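\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Smooth non-autonomous attractors without bootstrap]{Smoothness of non-autonomous attractors for the subquintic weakly damped wave equation without bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\norm}[1]{\|{#1}\|}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Bana\'{s}kiewicz and Kalita showed that the weakly damped wave equation with a time-dependent subquintic nonlinearity has uniform, cocycle, and pullback attractors, bounded in $H^2\times H^1$ independently of the perturbation parameter. We give a short proof of this theorem. One energy estimate with a truncated frequency weight yields both asymptotic compactness and the full regularity, so neither fractional spaces nor a bootstrap are needed. The upper semicontinuity of the attractors comes from the same lemma as their existence.
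\end{abstract}

\maketitle

\section{Introduction.}
This paper concerns the long-time behavior of the equations
\begin{equation}\label{eq:intro}
u_{tt}+u_t-\Delta u=f_\varepsilon(t,u)
\end{equation}
with the Dirichlet condition on a smooth bounded domain $\Omega\subset\R^3$. The nonlinearity has subquintic growth and approaches a function $f_0(u)$ as $\varepsilon\to0$. The main theorem of Bana\'{s}kiewicz and Kalita \cite[Theorem 6.2]{BK} says that \eqref{eq:intro} has uniform, cocycle, and pullback attractors in $\E_0=H^1_0\times L^2$, that the uniform attractor is the union of the fibers of the cocycle attractor, and that all these sets lie in one ball of $\E_1=(H^2\cap H^1_0)\times H^1_0$. Our purpose is to prove this theorem, under the same assumptions, in a simpler way.

For nonlinearities of at most cubic growth the theory of attractors is classical, see Arrieta, Carvalho, and Hale \cite{ACH} and the monographs of Temam \cite{Temam} and of Chepyzhov and Vishik \cite{CV}. Faster growth became tractable on bounded domains with the Strichartz estimates of Burq, Lebeau, and Planchon \cite{BLP} and of Blair, Smith, and Sogge \cite{BSS}. Kalantarov, Savostianov, and Zelik \cite{KSZ} used them to construct smooth global attractors for Shatah--Struwe solutions up to the quintic exponent. Non-autonomous variants include the measure-valued forcing of Savostianov and Zelik \cite{SZ}, the sign-changing damping of Chang, Li, Sun, and Zelik \cite{CLSZ}, and, recently, the exponential attractors of Chang and Li \cite{CL} and the $H^{-1}$ forcing of Liu, Meng, Zhang, and Zhao \cite{LMZZ}.

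The hard part of the theorem is the regularity, and there are two usual ways to obtain it. The first is to split off a decaying part of the solution, gain a fraction of a derivative for the rest, and iterate. This is the route of \cite[Section 4]{KSZ} and \cite{BK}, the works closest to ours. It needs estimates of the nonlinearity in fractional spaces, and in \cite{BK} the number of steps grows without bound as the exponent approaches five. Savostianov and Zelik \cite{SZ} ask, in their quintic setting, whether $\E_1$ can be reached without such spaces. The second way is to estimate time derivatives or differences of time translates, as Pata and Zelik \cite{PZ} do in the cubic case; see also Lasiecka, Li, and Narciso \cite{LLN} for the quasi-stability method in a subquintic problem. It does not apply directly to \eqref{eq:intro}, where $f_\varepsilon$ has no derivative in $t$.

We instead apply to the equation the bounded operator $\Lambda_\mu=\min\{(-\Delta)^{1/2},\mu\}$ and prove that
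\begin{equation}\label{eq:idea}
\norm{\Lambda_\mu(u(t),u_t(t))}_{\E_0}\le C(1+\mu e^{-\beta t})
\end{equation}
with $C$ independent of $\mu$. For $\mu=e^{\beta t}$ this says that the frequencies below $\mu$ are bounded in $\E_1$, while the others are exponentially small in $\E_0$. So a ball of $\E_1$ attracts all solutions, which gives compactness and regularity together. In proving \eqref{eq:idea} we estimate the nonlinearity only by the H\"older inequality and the embedding $H^1\hookrightarrow L^6$. Besides textbook facts, the only result taken from the literature is the linear $L^4(L^{12})$ Strichartz estimate.

One further point requires care. The assumptions allow $f_\varepsilon(t,0)\neq0$, and then $f_\varepsilon(t,u)\notin H^1_0$, however smooth $u$ is. The last bootstrap step in the preprint version of \cite{BK} uses a linear estimate for $H^1_0$-valued forcing and does not discuss this case. We cover it in Lemma \ref{lem:boundary}, which can be skipped if $f_\varepsilon(t,0)\equiv0$.

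The ingredients have known sources. The weight $\Lambda_\mu$ is of the kind used in the $I$-method of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}. Our estimate of the nonlinear term is the $K$-functional argument of nonlinear interpolation, cf.\ Tartar \cite{Tartar}. Goubet \cite{Goubet} used a splitting into low and high frequencies to prove the regularity of attractors for dispersive equations. Lemma \ref{lem:boundary} is the hidden regularity and duality argument of Lasiecka, Lions, and Triggiani \cite{LLT}. The energy functional is the one used in \cite{BK}, and the construction of attractors from bounded global solutions is standard \cite{CV,BCL}. Our contribution is the estimate \eqref{eq:idea} and its use in place of the bootstrap, which we have not found in earlier work on this equation. The argument also covers nonlinearities with derivative $o(|u|^4)$, but it does not cover quintic growth.

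Sections \ref{sec:2} and \ref{sec:3} contain the notation and the assumptions. Solutions are constructed in Section \ref{sec:4}. In Section \ref{sec:5} we prove \eqref{eq:idea} and the main result, Theorem \ref{thm:main}, and in Section \ref{sec:6} we deduce the convergence of attractors. The definitions of the attractors are collected in Section \ref{sec:7}.

\section{Preliminaries.}\label{sec:2}
All function spaces are taken over a bounded domain $\Omega\subset\R^3$ with smooth boundary. The symbols $(\cdot,\cdot)$ and $\norm{\cdot}$ refer to $L^2$. We write $\xi_u=(u,u_t)$ and use the norms
$$
\norm{(a,b)}_{\E_0}^2=\norm{\nabla a}^2+\norm{b}^2,\qquad \norm{(a,b)}_{\E_1}^2=\norm{\Delta a}^2+\norm{\nabla b}^2 .
$$
Closed balls of $\E_1$ are compact in $\E_0$. The Hausdorff semidistance in $\E_0$ is denoted by $\dist$.

Let $\{e_k\}$ be an orthonormal basis of $L^2$ made of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\ldots$. For $\mu>0$ let $P_\mu$ be the orthogonal projection onto the span of those $e_k$ for which $\lambda_k\le\mu^2$, and define $\Lambda_\mu$ by
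$$
\Lambda_\mu e_k=\min\{\sqrt{\lambda_k},\mu\}\,e_k .
$$
Both operators are bounded on $L^2$ and on $H^1_0$, commute with $\Delta$, and act on pairs componentwise. The Parseval identity gives
\begin{gather}
\norm{\Lambda_\mu a}\le\mu\norm{a}\ \ \text{for } a\in L^2,\qquad
\norm{\Lambda_\mu a}\le\norm{\nabla a}\ \ \text{for } a\in H^1_0,\label{eq:L1}\\
\norm{\Lambda_\mu\xi}_{\E_0}^2=\norm{P_\mu\xi}_{\E_1}^2+\mu^2\norm{\xi-P_\mu\xi}_{\E_0}^2\ \ \text{for }\xi\in\E_0.\label{eq:L2}
\end{gather}
In the same way $\norm{\Lambda_\mu\xi}_{\E_0}\le\mu\norm{\xi}_{\E_0}$ and $\norm{\Lambda_\mu\xi}_{\E_0}\le\norm{\xi}_{\E_1}$.

\section{The problem and the assumptions.}\label{sec:3}
We equip $C(\R;C^1(\R))$ with the metrizable topology of locally uniform convergence of $p(t,r)$ and $\partial_rp(t,r)$. The following hypotheses, which are those of \cite{BK}, are in force throughout.
\begin{itemize}
\item[(H1)] $f_0\in C^1(\R)$, and $f_\varepsilon\in C(\R;C^1(\R))$ for $\varepsilon\in(0,1]$.
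\item[(H2)] $\sup_{t\in\R}|f_\varepsilon(t,r)-f_0(r)|\to0$ as $\varepsilon\to0$, for each $r\in\R$.
\item[(H3)] $|f_\varepsilon(t,r)-f_0(r)|\le K$ for some $K$ and all $\varepsilon,t,r$.
\item[(H4)] $\limsup_{|r|\to\infty}f_0(r)/r<\lambda_1$.
\item[(H5)] $|\partial_rf_\varepsilon(t,r)|\le C(1+|r|^{4-\kappa})$ for some $C>0$, $\kappa\in(0,4]$ and all $\varepsilon\in[0,1]$, $t,r\in\R$.
\item[(H6)] For each $\varepsilon$ and $r$ the function $f_\varepsilon(\cdot,r)$ is uniformly continuous, and $\partial_rf_\varepsilon$ is uniformly continuous on each strip $\R\times[-R,R]$.
\end{itemize}
Let $\theta_tp=p(t+\cdot,\cdot)$. The hull $\HH(f_\varepsilon)$ is the closure of $\{\theta_tf_\varepsilon\}_{t\in\R}$, and it is invariant under all $\theta_t$. Since $f_\varepsilon(t,r)=f_\varepsilon(t,0)+\int_0^r\partial_rf_\varepsilon(t,r')\,dr'$, both $f_\varepsilon$ and $\partial_rf_\varepsilon$ are bounded and uniformly continuous on each strip. Hence $\HH(f_\varepsilon)$ is compact by the Arzel\`a--Ascoli theorem. We put $\HH=\bigcup_{\varepsilon\in[0,1]}\HH(f_\varepsilon)$, where $\HH(f_0)=\{f_0\}$, and for $p\in\HH$ we study the problem
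\begin{equation}\label{eq:problem}
u_{tt}+u_t-\Delta u=p(t,u),\qquad u|_{\partial\Omega}=0,\qquad \xi_u(0)=\xi\in\E_0 .
\end{equation}

Positive constants $c$ and $C$ may change between occurrences. They depend only on $\Omega$, $f_0$, and the constants in (H3) and (H5), and any further dependence is shown by subscripts. In particular, no constant depends on $p$, $\varepsilon$, $t$, or $\mu$.

The bounds (H3) and (H5) pass to translates and their limits. Therefore, for every $p\in\HH$ and every $\eta>0$,
\begin{equation}\label{eq:symbol}
|p(t,r)-f_0(r)|\le K,\qquad |\partial_rp(t,r)|\le\eta r^4+C_\eta .
\end{equation}

\begin{lemma}\label{lem:holder}
Let $p\in\HH$ and $\eta>0$. If $a,b\in H^1_0\cap L^{12}$, then
\begin{equation}\label{eq:diff}
\norm{p(t,a)-p(t,b)}\le C\eta\left(\norm{a}_{L^{12}}^4+\norm{b}_{L^{12}}^4\right)\norm{\nabla(a-b)}+C_\eta\norm{a-b}.
\end{equation}
If $a\in H^2\cap H^1_0$, then $p(t,a)-p(t,0)\in H^1_0$ and
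\begin{equation}\label{eq:grad}
\norm{\nabla p(t,a)}\le C\eta\norm{a}_{L^{12}}^4\norm{\Delta a}+C_\eta\norm{\nabla a}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:symbol}, the mean value theorem, and the chain rule we have the pointwise bounds
$$
|p(t,a)-p(t,b)|\le\left(\eta(a^4+b^4)+C_\eta\right)|a-b|,\qquad |\nabla p(t,a)|\le(\eta a^4+C_\eta)|\nabla a| .
$$
The chain rule applies, and gives $p(t,a)-p(t,0)\in H^1_0$, because functions in $H^2$ are bounded. It remains to use $\norm{a^4h}\le\norm{a}_{L^{12}}^4\norm{h}_{L^6}$ together with $\norm{a-b}_{L^6}\le C\norm{\nabla(a-b)}$ and $\norm{\nabla a}_{L^6}\le C\norm{\Delta a}$.
\end{proof}

\section{Shatah--Struwe solutions and a priori estimates.}\label{sec:4}

\subsection{The linear problem.}
For $G\in L^1_{loc}([0,\infty);L^2)$ and initial data in $\E_0$, the problem
\begin{equation}\label{eq:linear}
u_{tt}+u_t-\Delta u=G,\qquad u|_{\partial\Omega}=0
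\end{equation}
has exactly one weak solution with $\xi_u\in L^\infty_{loc}([0,\infty);\E_0)$. It is classical that $\xi_u$ is continuous in $\E_0$, that the equation may be tested with $u$ and $u_t$, and that for some $\beta>0$
\begin{equation}\label{eq:decay}
\norm{\xi_u(t)}_{\E_0}\le Ce^{-2\beta t}\norm{\xi_u(0)}_{\E_0}+C\int_0^te^{-2\beta(t-s)}\norm{G(s)}\,ds,
\end{equation}
see \cite{Temam} and \cite[Proposition 2.1]{KSZ}. Let $X_\tau$ be the Banach space of functions $u\in L^4(0,\tau;L^{12})$ with $\xi_u\in C([0,\tau];\E_0)$, normed by
$$
\norm{u}_{X_\tau}=\max_{t\in[0,\tau]}\norm{\xi_u(t)}_{\E_0}+\norm{u}_{L^4(0,\tau;L^{12})}.
$$
The Strichartz estimate of \cite{BSS}, in the form given in \cite[Proposition 2.2]{KSZ}, provides a constant $C_0$ such that solutions of \eqref{eq:linear} satisfy
\begin{equation}\label{eq:strichartz}
\norm{u}_{X_\tau}\le C_0\left(\norm{\xi_u(0)}_{\E_0}+\norm{G}_{L^1(0,\tau;L^2)}\right)\qquad\text{for } 0<\tau\le1 .
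\end{equation}
The constant for $\tau=1$ works for all smaller $\tau$, since $G$ can be extended by zero.

The next lemma treats a forcing that does not depend on $x$.

\begin{lemma}\label{lem:boundary}
Let $g\in L^\infty(0,\infty)$ and let $z$ solve \eqref{eq:linear} with $G(t,x)=g(t)$ and $\xi_z(0)=0$. Then $\norm{\xi_z(t)}_{\E_1}\le C\norm{g}_{L^\infty(0,\infty)}$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Let $\phi$ be a solution of \eqref{eq:linear} with $G=0$ which involves finitely many $e_k$, and so is smooth. Extend the outer normal $\nu$ to a smooth vector field $h$ on $\overline\Omega$. Multiplying the equation by $h\cdot\nabla\phi$ and integrating by parts, we get the Rellich identity
$$
\frac12\int_{\partial\Omega}|\partial_\nu\phi|^2dS=\frac{d}{dt}(\phi_t,h\cdot\nabla\phi)+\int_\Omega\Big(\phi_t\,h\cdot\nabla\phi+\frac{\operatorname{div}h}{2}\,(\phi_t^2-|\nabla\phi|^2)+\sum_{i,j}\partial_ih_j\,\partial_i\phi\,\partial_j\phi\Big)dx .
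$$
Integration over $(n,n+1)$ and \eqref{eq:decay} give $\norm{\partial_\nu\phi}_{L^2((n,n+1)\times\partial\Omega)}\le Ce^{-2\beta n}\norm{\xi_\phi(0)}_{\E_0}$. As $(1,\Delta\phi)=\int_{\partial\Omega}\partial_\nu\phi\,dS$, summing over $n\geq 0$ yields
\begin{equation}\label{eq:trace}
\int_0^\infty|(1,\Delta\phi(s))|\,ds\le C\norm{\xi_\phi(0)}_{\E_0}.
\end{equation}
Fix $t$ and $\mu$. The function $\psi=-\Delta\phi$ also solves the homogeneous problem, so for a.e.\ $s\in(0,t)$
$$
\frac{d}{ds}\Big[(z_t(s),\psi(t-s))+(z(s),\psi_t(t-s)+\psi(t-s))\Big]=g(s)\,(1,\psi(t-s)).
$$
Choose the data of $\phi$ so that $\phi(0)=P_\mu z_t(t)$ and $\phi_t(0)+\phi(0)=-\Delta P_\mu z(t)$. Then the bracket vanishes at $s=0$ and equals $\norm{P_\mu\xi_z(t)}_{\E_1}^2$ at $s=t$. Moreover $\norm{\xi_\phi(0)}_{\E_0}\le C\norm{P_\mu\xi_z(t)}_{\E_1}$. Integrating in $s$ and using \eqref{eq:trace}, we obtain $\norm{P_\mu\xi_z(t)}_{\E_1}\le C\norm{g}_{L^\infty(0,\infty)}$. Now let $\mu\to\infty$.
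\end{proof}

\subsection{The nonlinear problem.}
\begin{definition}
A Shatah--Struwe solution of \eqref{eq:problem} on $[0,T]$ is a weak solution with $\xi_u\in L^\infty(0,T;\E_0)$ and $u\in L^4(0,T;L^{12})$. On $[0,\infty)$ we require this for every $T$.
\end{definition}
By \eqref{eq:diff} with $b=0$, such a solution satisfies $p(\cdot,u)\in L^1(0,T;L^2)$. So the linear theory applies to it, and $u\in X_T$.

\begin{proposition}\label{prop:wp}
For every $p\in\HH$ and $\xi\in\E_0$, problem \eqref{eq:problem} has a unique Shatah--Struwe solution on $[0,\infty)$. The map $\varphi(t,p)\xi=\xi_u(t)$ has the following properties.
\begin{itemize}
\item[(i)] If $\norm{\xi}_{\E_0}\le R$, then
$$
\norm{\xi_u(t)}_{\E_0}+\int_t^{t+1}\norm{p(s,u(s))}\,ds\le C_R\qquad\text{for all } t\ge0.
$$
\item[(ii)] There is $R_0$, and for each $R$ a time $T_R\geq 0$, such that $\norm{\varphi(t,p)\xi}_{\E_0}\le R_0$ whenever $p\in\HH$, $\norm{\xi}_{\E_0}\le R$, and $t\ge T_R$.
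\item[(iii)] If $\xi_n\to\xi$ in $\E_0$ and $p_n\to p$ pointwise, with $p_n,p\in\HH$, then $\varphi(t,p_n)\xi_n\to\varphi(t,p)\xi$ in $\E_0$, uniformly on bounded time intervals.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Local solutions.} Let $u,v$ lie in the closed ball of radius $\rho$ in $X_\tau$. By \eqref{eq:diff},
\begin{equation}\label{eq:contr}
\norm{p(\cdot,u)-p(\cdot,v)}_{L^1(0,\tau;L^2)}\le(C\eta\rho^4+C_\eta\tau)\norm{u-v}_{X_\tau}\le\frac{1}{2C_0}\norm{u-v}_{X_\tau},
\end{equation}
if we choose first $\eta$ and then $\tau=\tau(\rho)\le1$ small enough. Let $\norm{\xi}_{\E_0}\le R$ and $\rho\ge2C_0(R+K_0)$, where $K_0=(K+|f_0(0)|)|\Omega|^{1/2}$ bounds $\norm{p(t,0)}$. Assign to $u$ the solution of \eqref{eq:linear} with data $\xi$ and $G=p(\cdot,u)$. By \eqref{eq:strichartz} and \eqref{eq:contr}, this map is a contraction of the ball into itself, and its fixed point solves \eqref{eq:problem} on $[0,\tau]$. Since $\rho$ may be arbitrarily large, two solutions that agree at some time also agree shortly afterwards. This gives uniqueness.

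\emph{Global bounds.} Let $F_0(r)=\int_0^rf_0$ and
$$
\Phi(t)=\norm{\xi_u}_{\E_0}^2+(u,u_t)+\frac12\norm{u}^2-2\int_\Omega F_0(u)\,dx .
$$
The last term is absolutely continuous in time, because $f_0(u)u_t$ is integrable in space-time. Testing the equation with $u+2u_t$ gives
$$
\Phi'=-\norm{\xi_u}_{\E_0}^2+(f_0(u),u)+(p(t,u)-f_0(u),u+2u_t).
$$
By (H4), both $f_0(r)r$ and $2F_0(r)$ are at most $\lambda r^2+C$ for some $\lambda\in[0,\lambda_1)$. With \eqref{eq:symbol} and the Poincar\'e and Sobolev inequalities, this yields
$$
c\norm{\xi_u}_{\E_0}^2-C\le\Phi\le C(1+\norm{\xi_u}_{\E_0}^6),\qquad \Phi'\le C-c\norm{\xi_u}_{\E_0}^2 .
$$
Hence there is a constant $D$ such that $\Phi'\le-1$ a.e.\ on the set where $\Phi>D$, and so $\Phi(t)\le\max\{D,\Phi(0)-t\}$. Thus $\norm{\xi_u(t)}_{\E_0}\le C_R$ as long as the solution exists, and the local construction can be restarted at any time with $\rho$ and $\tau$ depending only on $R$. Global existence and (ii) follow, and (i) follows from \eqref{eq:contr} with $v=0$.

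\emph{Continuity.} Let $u_n$ and $u$ be the solutions in (iii), and take $\rho$ and $\tau$ common to all of them. By \eqref{eq:strichartz} and \eqref{eq:contr},
\begin{equation}\label{eq:cont}
\norm{u_n-u}_{X_\tau}\le2C_0\left(\norm{\xi_n-\xi}_{\E_0}+\norm{p_n(\cdot,u)-p(\cdot,u)}_{L^1(0,\tau;L^2)}\right).
\end{equation}
As $|p_n-p|\le2K$, the right-hand side tends to zero by dominated convergence. We repeat this on consecutive intervals of length $\tau$.
\end{proof}

Uniqueness gives the cocycle identity $\varphi(t+s,p)=\varphi(t,\theta_sp)\varphi(s,p)$. Together with (iii), it shows that $(\theta,\varphi)$ is a non-autonomous dynamical system over each hull $\HH(f_\varepsilon)$.

\begin{remark}
This is also the system defined in \cite{BK} through Galerkin limits. Indeed, let $\Pi_N$ be the projection onto the span of $e_1,\ldots,e_N$. The above proof applies to the nonlinearity $\Pi_Np(t,u)$ and data in this span, with the same constants. The last term in \eqref{eq:cont} then becomes the norm of $(\Pi_N-I)p(\cdot,u)$, which tends to zero. So Galerkin approximations whose data converge in $\E_0$ converge to the Shatah--Struwe solution.
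\end{remark}

\section{Existence and smoothness of the attractors.}\label{sec:5}
The following estimate replaces the bootstrap.

\begin{lemma}\label{lem:key}
Let $u$ solve \eqref{eq:problem} with $p\in\HH$ and $\norm{\xi}_{\E_0}\le R$. Then
$$
\norm{\Lambda_\mu\xi_u(t)}_{\E_0}\le C_R\,(1+\mu e^{-\beta t})\qquad\text{for all } t\ge0 \text{ and } \mu>0 .
$$
\end{lemma}
\begin{proof}
Put
$$
Y(t)=\norm{\Lambda_\mu\xi_u(t)}_{\E_0},\qquad \omega(t)=1+\mu e^{-\beta t},\qquad v=P_\mu u,\qquad m(t)=\norm{u(t)}_{L^{12}}^4+\norm{v(t)}_{L^{12}}^4 .
$$
The functions $u$ and $v$ solve \eqref{eq:linear} with the right-hand sides $p(t,u)$ and $P_\mu p(t,u)$, and $P_\mu$ does not increase the norms of $L^2$ and $\E_0$. So \eqref{eq:strichartz} and Proposition \ref{prop:wp}(i) give
\begin{equation}\label{eq:m}
\int_t^{t+1}m(s)\,ds\le C_R\qquad\text{for all } t\ge0 .
\end{equation}
Write
$$
G(t)=p(t,u)-p(t,0)=\big[p(t,v)-p(t,0)\big]+\big[p(t,u)-p(t,v)\big].
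$$
We measure the first bracket in $H^1_0$ and the second in $L^2$. By \eqref{eq:L1} and Lemma \ref{lem:holder}, for a.e.\ $t$,
\begin{align*}
\norm{\Lambda_\mu G(t)}&\le\norm{\nabla p(t,v)}+\mu\norm{p(t,u)-p(t,v)}\\
&\le C\eta\,m(t)\big(\norm{\Delta v}+\mu\norm{\nabla(u-v)}\big)+C_\eta\big(\norm{\nabla v}+\mu\norm{u-v}\big)\\
&\le C\eta\,m(t)Y(t)+C_{R,\eta}.
\end{align*}
In the last step we used \eqref{eq:L2} and the fact that $\norm{\nabla v}$ and $\mu\norm{u-v}$ are both at most $\norm{\nabla u}$.

Let $z$ be the function of Lemma \ref{lem:boundary} for $g(t)=p(t,0)$, so that $\norm{\Lambda_\mu\xi_z(t)}_{\E_0}\le\norm{\xi_z(t)}_{\E_1}\le C$. The function $\Lambda_\mu(u-z)$ solves \eqref{eq:linear} with the right-hand side $\Lambda_\mu G$ and with data of norm at most $\mu R$. Hence \eqref{eq:decay} gives
$$
Y(t)\le C_{R,\eta}\,\omega(t)+C\eta\int_0^te^{-2\beta(t-s)}m(s)Y(s)\,ds .
$$
The number $Z=\sup_{t\ge0}Y(t)/\omega(t)$ is finite, because $Y\le\mu C_R$. Since $\omega(s)\le e^{\beta(t-s)}\omega(t)$ for $s\le t$, dividing by $\omega(t)$ and using \eqref{eq:m} we obtain
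$$
Z\le C_{R,\eta}+C\eta Z\,\sup_{t\ge0}\int_0^te^{-\beta(t-s)}m(s)\,ds\le C_{R,\eta}+C_R\,\eta Z .
$$
The last constant $C_R$ depends neither on $\eta$ nor on $\mu$. The choice $\eta=1/(2C_R)$ ends the proof.
\end{proof}

\begin{proposition}\label{prop:ball}
There is a closed ball $B_1$ of $\E_1$ such that
$$
\dist(\varphi(t,p)\xi,B_1)\le Ce^{-\beta(t-T_R)}\qquad\text{for all } p\in\HH,\ \norm{\xi}_{\E_0}\le R,\ t\ge T_R .
$$
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:key} to $u(T_R+\cdot)$, whose data have norm at most $R_0$, and take $\mu=e^{\beta(t-T_R)}$. This gives $\norm{\Lambda_\mu\xi_u(t)}_{\E_0}\le2C_{R_0}$. By \eqref{eq:L2},
$$
\norm{P_\mu\xi_u(t)}_{\E_1}\le2C_{R_0},\qquad \norm{\xi_u(t)-P_\mu\xi_u(t)}_{\E_0}\le2C_{R_0}e^{-\beta(t-T_R)}.
$$
So the ball of radius $2C_{R_0}$ centered at zero has the required property.
\end{proof}

The rest of the argument needs no further estimates. A global solution for $p\in\HH$ is a map $\gamma:\R\to\E_0$ such that $\gamma(t)=\varphi(t-s,\theta_sp)\gamma(s)$ for all $t\ge s$. Define
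$$
\A(p)=\{\gamma(0)\,:\ \gamma \text{ is a bounded global solution for } p\}.
$$
Then
\begin{equation}\label{eq:inv}
\A(p)\subset B_1\qquad\text{and}\qquad \varphi(t,p)\A(p)=\A(\theta_tp)\ \ \text{for } t\ge0 .
\end{equation}
The inclusion follows by applying Proposition \ref{prop:ball} to $\gamma(0)=\varphi(t,\theta_{-t}p)\gamma(-t)$ and letting $t\to\infty$. The equality follows by translating global solutions in time.

\begin{lemma}\label{lem:limit}
Let $p_n\to p$ pointwise, with $p_n,p\in\HH$. Suppose that either
\begin{itemize}
\item[(a)] $x_n=\varphi(t_n,\theta_{-t_n}p_n)\xi_n$, where $t_n\to\infty$ and $\{\xi_n\}$ is bounded in $\E_0$, or
\item[(b)] $x_n\in\A(p_n)$.
\end{itemize}
Then a subsequence of $\{x_n\}$ converges in $\E_0$ to a point of $\A(p)$.
\end{lemma}
\begin{proof}
By \eqref{eq:inv}, case (b) is case (a) with $t_n=n$ and $\xi_n\in B_1$. In case (a), Proposition \ref{prop:ball}, the compactness of $B_1$, and the diagonal argument give a subsequence along which
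$$
\varphi(t_n-k,\theta_{-t_n}p_n)\xi_n\to y_k\in B_1\qquad\text{for each } k=0,1,2,\ldots
$$
By the cocycle identity and Proposition \ref{prop:wp}(iii), $y_k=\varphi(1,\theta_{-k-1}p)y_{k+1}$. So the formulas $\gamma(t)=\varphi(t+k,\theta_{-k}p)y_k$, for $t\ge-k$, are consistent and define a global solution for $p$. It is bounded by Proposition \ref{prop:wp}(i). Thus $x_n\to y_0=\gamma(0)\in\A(p)$.
\end{proof}

We can now prove the theorem of Bana\'{s}kiewicz and Kalita.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H6)} and let $\varepsilon\in[0,1]$. The system $(\theta,\varphi)$ over $\HH(f_\varepsilon)$ has the cocycle attractor $\{\A(p)\}_{p\in\HH(f_\varepsilon)}$ and the uniform attractor
\begin{equation}\label{eq:union}
\A_\varepsilon=\bigcup_{p\in\HH(f_\varepsilon)}\A(p).
\end{equation}
For each $p\in\HH(f_\varepsilon)$, and in particular for $p=f_\varepsilon$, the family $\{\A(\theta_tp)\}_{t\in\R}$ is the pullback attractor. All these sets lie in the ball $B_1$ of $\E_1$, which does not depend on $\varepsilon$.
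\end{theorem}
\begin{proof}
Invariance and the inclusion in $B_1$ are given by \eqref{eq:inv}. Use Lemma \ref{lem:limit} with $p_n=p$. Case (a) shows that $\A(p)$ is nonempty and pullback attracts bounded sets, and case (b) shows that it is compact. By \eqref{eq:inv},
\begin{equation}\label{eq:min}
\A(p)\subset\varphi(t,\theta_{-t}p)B_1\qquad\text{for all } t\ge0,
\end{equation}
so $\A(p)$ lies in every closed set that pullback attracts $B_1$ at $p$. This proves the assertion about the cocycle attractor and, with $\theta_tp$ in place of $p$, the one about the pullback attractor.

Define $\A_\varepsilon$ by \eqref{eq:union}. It is compact by case (b) of the lemma and the compactness of the hull. Let $t_n\to\infty$, let $q_n\in\HH(f_\varepsilon)$, and let $\{\xi_n\}$ be bounded. Along a subsequence, $p_n=\theta_{t_n}q_n$ converges in the hull. By case (a), a further subsequence of $\varphi(t_n,q_n)\xi_n$ converges to a point of $\A_\varepsilon$. Hence $\A_\varepsilon$ attracts bounded sets uniformly. By \eqref{eq:min}, it is contained in every closed set with this property.
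\end{proof}

\section{Upper semicontinuity of the attractors.}\label{sec:6}
The convergence result \cite[Theorem 7.1]{BK} is one more application of Lemma \ref{lem:limit}. Note that $\A_0=\A(f_0)$ is the global attractor of the autonomous problem.

\begin{theorem}\label{thm:usc}
Under {\rm(H1)--(H6)} we have $\dist(\A_\varepsilon,\A_0)\to0$ as $\varepsilon\to0$.
\end{theorem}
\begin{proof}
Let $\varepsilon_n\to0$ and $x_n\in\A_{\varepsilon_n}$, say $x_n\in\A(p_n)$ with $p_n\in\HH(f_{\varepsilon_n})$. By (H2),
$$
|p_n(t,r)-f_0(r)|\le\sup_{s\in\R}|f_{\varepsilon_n}(s,r)-f_0(r)|\to0\qquad\text{for all } t,r\in\R.
$$
By Lemma \ref{lem:limit}(b), a subsequence of $\{x_n\}$ converges to a point of $\A_0$. As the sequences were arbitrary, the assertion follows.
\end{proof}

By \eqref{eq:union}, the cocycle and pullback attractors converge in the same sense, uniformly in the symbol and in time.

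\begin{remark}
Assumption (H5) was used only through the second inequality in \eqref{eq:symbol}. So Theorems \ref{thm:main} and \ref{thm:usc} remain true if we only assume that for every $\eta>0$ there is $C_\eta$ with $|\partial_rf_\varepsilon(t,r)|\le\eta r^4+C_\eta$ for all $\varepsilon,t,r$. This admits, for example, $f_0(r)=-r^5/\log(2+r^2)$.
\end{remark}

\section{Appendix.}\label{sec:7}
We recall the notions of attractor used above, cf.\ \cite{BCL,CV}. Let $\Sigma=\HH(f_\varepsilon)$. A set $F\subset\E_0$ \emph{pullback attracts} a set $B$ at $p\in\Sigma$, respectively \emph{attracts $B$ uniformly}, if
$$
\lim_{t\to\infty}\dist(\varphi(t,\theta_{-t}p)B,F)=0,\qquad\text{respectively}\qquad
\lim_{t\to\infty}\sup_{p\in\Sigma}\dist(\varphi(t,p)B,F)=0 .
$$

\begin{definition}
The uniform attractor is a compact set that attracts every bounded set uniformly and is contained in every closed set that does so.
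\end{definition}

\begin{definition}
The cocycle attractor is a family $\{A(p)\}_{p\in\Sigma}$ of nonempty compact sets such that $\varphi(t,p)A(p)=A(\theta_tp)$ for $t\ge0$, and $A(p)$ is the smallest closed set that pullback attracts every bounded set at $p$.
\end{definition}

\begin{definition}
Fix $p\in\Sigma$ and let $S(t,s)=\varphi(t-s,\theta_sp)$ for $t\ge s$. The pullback attractor of this process is a family $\{A(t)\}_{t\in\R}$ of nonempty compact sets such that $S(t,s)A(s)=A(t)$, and $A(t)$ is the smallest closed set with $\dist(S(t,s)B,A(t))\to0$ as $s\to-\infty$ for every bounded $B$.
\end{definition}

\begin{thebibliography}{99}

\bibitem{ACH} J. Arrieta, A. N. Carvalho, and J. K. Hale, \emph{A damped hyperbolic equation with critical exponent}, Comm. Partial Differential Equations \textbf{17} (1992), 841--866.

\bibitem{BK} J. Bana\'{s}kiewicz and P. Kalita, \emph{Convergence of non-autonomous attractors for subquintic weakly damped wave equation}, Appl. Math. Optim. (2021), doi:10.1007/s00245-021-09790-8. Our numbering and comments refer to the January 2021 preprint, arXiv:2101.06523.

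\bibitem{BSS} M. D. Blair, H. F. Smith, and C. D. Sogge, \emph{Strichartz estimates for the wave equation on manifolds with boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1817--1829.

\bibitem{BCL} M. C. Bortolan, A. N. Carvalho, and J. A. Langa, \emph{Structure of attractors for skew product semiflows}, J. Differential Equations \textbf{257} (2014), 490--522.

\bibitem{BLP} N. Burq, G. Lebeau, and F. Planchon, \emph{Global existence for energy critical waves in 3-D domains}, J. Amer. Math. Soc. \textbf{21} (2008), 831--845.

\bibitem{CL} Q. Chang and D. Li, \emph{Uniform exponential attractors for non-autonomous dynamical systems and an application to the damped hyperbolic equation with sub-quintic growth}, arXiv:2610.13068 (2026).

\bibitem{CLSZ} Q. Chang, D. Li, C. Sun, and S. Zelik, \emph{Deterministic and random attractors for a wave equation with sign changing damping}, Izv. Math. \textbf{87} (2023), 154--199.

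\bibitem{CV} V. V. Chepyzhov and M. I. Vishik, \emph{Attractors for Equations of Mathematical Physics}, American Mathematical Society, Providence, RI, 2002.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

\bibitem{Goubet} O. Goubet, \emph{Regularity of the attractor for a weakly damped nonlinear Schr\"odinger equation}, Appl. Anal. \textbf{60} (1996), 99--119.

\bibitem{KSZ} V. Kalantarov, A. Savostianov, and S. Zelik, \emph{Attractors for damped quintic wave equations in bounded domains}, Ann. Henri Poincar\'e \textbf{17} (2016), 2555--2584; arXiv:1309.6272.

\bibitem{LLN} I. Lasiecka, Y. Li, and V. Narciso, \emph{Global well-posedness and asymptotic behavior of energy-damped subquintic wave equations}, arXiv:2609.29778 (2026).

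\bibitem{LLT} I. Lasiecka, J.-L. Lions, and R. Triggiani, \emph{Nonhomogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. \textbf{65} (1986), 149--192.

\bibitem{LMZZ} C. Liu, F. Meng, C. Zhang, and C. Zhao, \emph{Well-posedness and pullback attractors for weakly damped wave equations with time-dependent low-regularity forcing}, arXiv:2611.41243 (2026).

\bibitem{PZ} V. Pata and S. Zelik, \emph{A remark on the damped wave equation}, Commun. Pure Appl. Anal. \textbf{5} (2006), 611--616.

\bibitem{SZ} A. Savostianov and S. Zelik, \emph{Uniform attractors for measure-driven quintic wave equations}, Russian Math. Surveys \textbf{75} (2020), 253--320; arXiv:1810.03149.

\bibitem{Tartar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. \textbf{9} (1972), 469--489.

\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, New York, 1997.

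\end{thebibliography}

\end{document}
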